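# EXACT ACTION-ANGLE VARIABLES AND HANNAY ANGLE OF A DAMPED ANHARMONIC OSCILLATOR, COMPARED WITH THOSE OF THE GENERALIZED OSCILLATOR

Claude

*Autonomous unpublished manuscript*

**Abstract**

The geometric phases of the damped and generalized oscillators have been compared for linear systems and, to first order in the nonlinearity, for quartic ones. We make the comparison for an arbitrary single-well potential, at any amplitude and any subcritical damping. We construct exact global action-angle variables for the damped oscillator and prove that they are smooth through zero damping. They give an adiabatic normal form to all orders, with error bounds uniform in the damping. On the adiabatic time scale, the geometric phase of a suitably chosen angle is always the linear one, up to an error of the order of the adiabatic parameter. On small loops at weak damping a nonlinear Hannay angle can be resolved, but it is not that of the generalized oscillator, contrary to an earlier conclusion. We obtain the difference exactly and show that it vanishes identically only for a harmonic potential. For the quartic oscillator the leading nonlinear correction is 5/4 of the conservative one.

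## INTRODUCTION

A Hamiltonian oscillator whose parameters are carried slowly round a loop acquires, besides its dynamical phase, an angle which depends only on the loop [1,2]. Similar shifts occur in dissipative systems with a limit cycle or a continuous symmetry [3], and some have been identified with Hannay angles of enlarged Hamiltonian systems [4]. A more direct link was found by Usatenko, Provost and Vallée [5] (see also [6]). For $V=\omega_0^2q^2/2$ they showed that the damped oscillator

$$\ddot q+2\lambda\dot q+V'(q)=0 \tag{1}$$

is canonically equivalent to the generalized oscillator

$$H_G=\tfrac12p^2+\lambda pq+V(q). \tag{2}$$

In the adiabatic limit both phases then obey

$$\dot\theta=\omega-\frac{\dot\lambda}{2\omega},\qquad \omega^2=\omega_0^2-\lambda^2 . \tag{3}$$

Usatenko, Provost, Vallée and Boudine [7] added the term $\nu q^4/4$ to $V$ and worked to first order in $\nu$ and in the adiabatic parameter $\epsilon$. They found that at finite damping the geometric phase of (1) remains the linear one. For $\lambda=\epsilon^a\tilde\lambda(\epsilon^bt)$, with $a>b>0$ and $a+b=1$, they concluded that it acquires the same nonlinear correction as that of (2). The two cases need different transformations, and no error bounds are given.

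Our purpose is to settle this comparison without expanding in the amplitude or in the damping. The potential is a smooth function of $q$ and of parameters $\kappa$, and we put $\mu=(\lambda,\kappa)$. We assume only that

$$V(0)=0,\quad V''(0)=\omega_0^2>0,\quad qV'(q)>0\ \ (q\ne0),\quad V(\pm\infty)=\infty,\quad |\lambda|<\omega_0 . \tag{4}$$

The difficulty is the passage through $\lambda=0$. Classical averaging [8] treats the damping as a small perturbation. At fixed $\lambda\neq0$ the flow can be linearized [9], and the linearizing coordinate extends globally as a Koopman eigenfunction, whose level curves of constant modulus are called isostables [10]. This coordinate is continuous in the parameters while the equilibrium is exponentially stable [11], but its phase in general diverges as $\lambda\to0$. The closest result on that limit is due to de la Llave and Kogelbauer [12]. They proved that certain invariant surfaces of a Hamiltonian system persist near an equilibrium and are $C^\infty$ in a weak dissipation. Here the surface is the whole plane, and what we need is a canonical normal form for the motion in it.

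Section 1 deals with the generalized oscillator. It puts known material in a form which uses the action variable alone, so that it can be applied to (1).

Section 2 gives the exact action-angle variables of the damped oscillator (statement A). The equation on which they rest is solved in the appendix.

Section 3 lets the parameters vary. We obtain the normal form to all orders (B) and extend the finite damping result of [7] to all amplitudes and all subcritical dampings (C).

Section 4 compares the two Hannay angles (D) and corrects the weak damping result of [7].

## 1. GENERALIZED ANHARMONIC OSCILLATOR

We write $x=(q,p)$, $\sigma=dp\wedge dq$, $X_f=f_p\partial_q-f_q\partial_p$ and $\{g,f\}=X_fg$. We also use the dilation field $Z=\frac12(q\partial_q+p\partial_p)$, of divergence one, and the form $\alpha=\iota_Z\sigma=\frac12(p\,dq-q\,dp)$. Smooth means $C^\infty$ jointly in $x$ and $\mu$. The quadratic part of (2) is $\omega z\bar z$, where

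$$z=\sqrt{\frac\omega2}\Big[q-\frac i\omega(p+\lambda q)\Big]. \tag{5}$$

By an *action function* we mean a smooth function $I=z\bar z+O(|x|^3)$ whose level sets $I=c>0$ are regular simple closed curves, surrounding the origin and enclosing the area $2\pi c$. The usual action $I_G$ of (2) is such a function in the disc filled by the closed orbits round the origin. This disc contains any given bounded set when $|\lambda|$ is small.

An action function determines an angle in the following way. The period of $X_I$ is the derivative of the area, namely $2\pi$. Let $\langle\cdot\rangle$ denote the average of a function, field or form over this flow, and put $\bar Z=\langle Z\rangle$. Then $\bar Z=Z+O(|x|^2)$ and $\operatorname{div}\bar Z=1$. Moreover $\bar ZI=\langle ZI\rangle=I$, because the flux of $Z$ through a level curve equals the enclosed area.

We linearize $\bar Z$ by the rescaling argument of [13]. If $\bar\phi_t$ is its flow, the area preserving maps $\Psi_s=s^{-1}\bar\phi_{2\ln s}$, $0<s\le1$, satisfy

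$$\partial_s\Psi_s=2s^{-2}(\bar Z-Z)(s\Psi_s). \tag{6}$$

The right side is smooth at $s=0$, and $\Psi_s(x)$ stays bounded since $I(s\Psi_s(x))=s^2I(x)$. Hence the limit $\Psi_0$ exists and is smooth. It preserves area, is tangent to the identity, carries $\bar Z$ to $Z$, and satisfies $|z(\Psi_0x)|^2=I(x)$. It is therefore a proper local diffeomorphism onto a disc or the plane, hence a diffeomorphism. With $w=z\circ\Psi_0=\sqrt I\,e^{i\theta}$ we have

$$\sigma=dI\wedge d\theta,\qquad \bar Z=I\partial_I,\qquad \langle\alpha\rangle=I\,d\theta . \tag{7}$$

Smooth functions of $w$ which do not depend on $\theta$ are smooth functions of $I\ge 0$ [14].

Let $x=\Phi_\mu(w)$ be the inverse map. At fixed $\mu$, (7) gives $\alpha=I\,d\theta+dS$ with $\langle S\rangle=0$. When $\mu$ varies, the change of variables adds to the Hamiltonian a term $K\cdot\dot\mu$, where $K_i=\partial_iS-\alpha(\partial_i\Phi)=O(|w|^2)$. Its mean defines the one-forms

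$$\mathcal B=\langle K\rangle\cdot d\mu=\tfrac12\langle q\,d_\mu p-p\,d_\mu q\rangle,\qquad \mathcal A=\partial_I\mathcal B , \tag{8}$$

with $d_\mu$ taken at fixed $w$. The Hannay angle of a loop is $\oint\mathcal A$ at fixed $I$. This is the connection associated with a family of circle actions in [15].

The curvature $\mathcal F=d_\mu\mathcal B=\langle d_\mu q\wedge d_\mu p\rangle$ has components $\langle\{K_i,K_j\}\rangle$. Let $I_i$ be the derivative $\partial I/\partial\mu_i$ at fixed $x$. It equals $-\partial_\theta K_i$ and so has zero mean. Let $\partial_\theta^{-1}f$ be the primitive of $f-\langle f\rangle$ with zero mean. Since $\langle\{f,g\}\rangle=\partial_I\langle f_\theta\,g\rangle$, we get

$$\mathcal F_{ij}=\partial_I\big\langle I_i\;\partial_\theta^{-1}I_j\big\rangle . \tag{9}$$

For the generalized oscillator put $p'=p+\lambda q$. The reflection $p'\to-p'$ preserves $I_G$ and $Z$, so it takes $w$ to $\bar w$. Thus $q$ is even and $p'$ is odd in $\theta$, and (8) reduces to

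$$\mathcal A_G=-\tfrac12\,\partial_I\langle q^2\rangle\,d\lambda . \tag{10}$$

For $V=\omega_0^2q^2/2+\nu q^4/4$ the energy is $\omega I+3\nu I^2/8\omega^2+O(I^3)$, and $\langle q^2\rangle$ is twice its derivative with respect to $\omega^2$. One recovers the result of [7],

$$\mathcal A_G=-\frac{d\lambda}{2\omega}+\frac{3\nu I}{4\omega^4}\,d\lambda+O(I^2). \tag{11}$$

## 2. DAMPED ANHARMONIC OSCILLATOR

In this section $\mu$ is constant. With $p=\dot q$, equation (1) is the flow $\phi_t$ of

$$X=X_{H_G}-2\lambda Z . \tag{12}$$

This flow is complete and multiplies areas by $e^{-2\lambda t}$, so an action should satisfy $(X+2\lambda)I=0$. The function $H_G/\omega$ fails to do so by a term which measures the anharmonicity:

$$(X+2\lambda)H_G=-\lambda U,\qquad U=qV'-2V=O(q^3). \tag{13}$$

We remove this term by means of the following fact, proved in the appendix.

*For every smooth $f=O(|x|^3)$ there is a unique smooth $u=O(|x|^3)$, defined on the whole plane and for all $|\lambda|<\omega_0$, such that*

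$$(X+2\lambda)u=\lambda f . \tag{14}$$

Take $f=U$ and put $I=(H_G+u)/\omega$. Then $(X+2\lambda)I=0$ and $I=z\bar z+O(|x|^3)$. For $\lambda\neq0$ it is given by

$$\omega I=H_G-\lambda\int_0^{\pm\infty}e^{2\lambda t}\,U(q(t))\,dt , \tag{15}$$

where the sign is that of $\lambda$ and $q(t)$ is the motion starting at $x$. The level curves of $I$ are then the isostables of [10].

We check that $I$ is an action function. Suppose $\lambda>0$; for $\lambda<0$ one reverses time. The energy $E=p^2/2+V$ is a proper Lyapunov function, and every orbit tends to the origin. Let $\Gamma$ be a small closed level curve of $I$ round the origin. Each nonzero orbit crosses $\Gamma$, since $I(\phi_tx)=e^{-2\lambda t}I(x)$. The level sets are therefore the curves $\phi_t(\Gamma)$, and they are regular because $XI\ne0$ on them. The enclosed area and $I$ decay at the same rate, so their ratio is constant. The quadratic part of $I$ shows that this ratio is $2\pi$.

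For $\lambda=0$ we have $XI=0$, so $I=j(E)$. Differentiating $(X+2\lambda)I=0$ with respect to $\lambda$ gives $X\partial_\lambda I=2(p^2j'-j)$. If $\mathcal I(E)$ is the classical action, the time average of $p^2$ is $\mathcal I/\mathcal I'$. Hence $\mathcal Ij'=\mathcal I'j$, and the quadratic part gives $j=\mathcal I$.

Section 1 now supplies an angle $\theta$. The relations $L_X\sigma=-2\lambda\sigma$ and $XI=-2\lambda I$ imply $[X,X_I]=0$. Thus $X$ equals its own average, which by (12) is $X_{\langle H_G\rangle}-2\lambda\bar Z$. With (7) this proves the first result.

**(A)** *Under the hypotheses (4) there is an area preserving diffeomorphism $x\mapsto w=\sqrt Ie^{i\theta}$ of the whole plane which transforms (1) exactly into*

$$\dot I=-2\lambda I,\qquad \dot\theta=\Omega(I,\mu)=\partial_Ih,\qquad h=\langle H_G\rangle . \tag{16}$$

*It is smooth in $(x,\mu)$ for $|\lambda|<\omega_0$, including $\lambda=0$, where it gives the classical action-angle variables.*

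For $\lambda\ne0$, adding $(2\lambda)^{-1}\int_0^I(\Omega-\omega)\,dI/I$ to $\theta$ makes (16) linear. This is the exact form, for constant parameters, of the last transformation used in [7] at finite damping. It contains the whole singularity at $\lambda=0$, and we do not perform it.

The conservative system with Hamiltonian $h(I(x,\mu),\mu)$ has the same action, frequency and Hannay angle as (1). It is the nonlinear counterpart of the generalized harmonic oscillator in [5]. For $\lambda\ne0$ it coincides with (2) only when $V$ is harmonic. Indeed, if $H_G$ is a function of $I$, then so is $U$ by (13). Every level curve meets $q=0$, so $U=0$ and $V=\omega_0^2q^2/2$.

## 3. ADIABATIC EVOLUTION OF THE DAMPED OSCILLATOR

Let $\mu(t)$ remain in a compact subset of the domain (4), and suppose that

$$|\mu^{(k)}(t)|\le C_k\epsilon^k\ \ (k\ge1),\qquad I(0)\le I_1,\qquad \Lambda(t)\equiv\int_0^t\lambda\,ds\ge-\Lambda_0 . \tag{17}$$

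The last condition is automatic when $\lambda\ge0$, but $\lambda$ may also vanish or change sign. The constants in the estimates below depend only on $V$, the compact set, the bounds in (17), the order $N$ and the length $\tau$ of the slow time interval. No relation between $\lambda$ and $\epsilon$ is assumed.

In the variable $w$ the motion is generated by $X_H-2\lambda\bar Z$, with $H=h+K\cdot\dot\mu$. To eliminate $\theta$ from $H$ we must solve

$$(X+2\lambda)u=f-\langle f\rangle \tag{18}$$

for smooth $f=O(|w|^2)$. Since $\Omega>0$ when $\lambda=0$ or $I=0$, the function

$$u_0=\frac{\Omega}{\Omega^2+\lambda^2I^2}\,\partial_\theta^{-1}f$$

is smooth. By (16), $(X+2\lambda)u_0$ differs from $f-\langle f\rangle$ by

$$-\frac{\lambda^2I^2}{\Omega^2+\lambda^2I^2}\,(f-\langle f\rangle)+2\lambda(1-I\partial_I)u_0 .$$

The operator $1-I\partial_I$ annihilates quadratic forms, so this difference is $\lambda$ times a smooth function of order $|w|^3$. It is removed by (14). Hence (18) has a smooth solution $u=O(|w|^2)$. Subtracting $\langle u\rangle$, we may take it to have zero mean.

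We now use Lie transforms [16]. Let $T_s$ be the flow of $X_u$ at frozen time, and put $w=T_1(w')$. Because $[\bar Z,X_u]=X_{\bar Zu-u}$, the equation for $w'$ has the same form as that for $w$, with Hamiltonian

$$H'=H\circ T_1+\int_0^1\big[2\lambda(\bar Zu-u)-\partial_tu\big]\circ T_s\,ds . \tag{19}$$

Give $\mu^{(k)}$ the weight $k$ and expand by Taylor's formula. Suppose that the terms of $H$ of weight less than $n$ do not depend on $\theta$. Let $f$ be the term of weight $n$, a polynomial in the derivatives of $\mu$, and solve (18) for each of its coefficients. Then $u=O(\epsilon^n)$, so $T_1$ is defined on any fixed disc for small $\epsilon$. The lower terms are unchanged by (19), and $f$ is replaced by $f-(X+2\lambda)u=\langle f\rangle$. After $N$ steps the Hamiltonian is $h_N+R$, where

$$h_N=h+\mathcal B\cdot\dot\mu+h^{(2)}+\dots+h^{(N)} \tag{20}$$

does not depend on the angle and $h^{(n)}$ has weight $n$. The only terms linear in the derivatives which a step creates come from $\partial_tu$, and these have zero mean. Hence every monomial of $h^{(n)}$, $n\geq2$, contains at least two derivative factors.

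Write the final variable as $\sqrt Je^{i\psi}$. On a fixed disc the remainder $R$ is $O(\epsilon^{N+1})$ together with its derivatives, and it vanishes to second order at the origin. Therefore

$$\frac d{dt}\ln\big(Je^{2\Lambda}\big)=O(\epsilon^{N+1}),\qquad \dot\psi=\partial_Ih_N(J,t)+O(\epsilon^{N+1}).$$

By (17), the first equation keeps the motion in a fixed disc for $t\le\epsilon^{-N}$. Integration gives the second result.

**(B)** *For every $N\ge1$ and small $\epsilon$ there are canonical variables $J=I(1+O(\epsilon))$ and $\psi=\theta+O(\epsilon)$, depending on time only through $\mu,\dot\mu,\dots,\mu^{(N)}$, such that for $0\le t\le\epsilon^{-N}$*

$$J(t)=J_*(t)\big[1+O(\epsilon^{N+1}t)\big],\qquad J_*(t)=J(0)\,e^{-2\Lambda(t)}, \tag{21}$$

$$\psi(t)=\psi(0)+\int_0^t\partial_Ih_N(J_*(s),s)\,ds+O\big(\epsilon^{N+1}t(1+t)\big). \tag{22}$$

*They equal $I$ and $\theta$ whenever these derivatives of $\mu$ vanish.*

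This is also a canonical equivalence in the sense of [5,7]. The variables $(Q,P)=e^{\Lambda}(q,p)$ are canonical for the Caldirola-Kanai description of (1) [17], and $dP\wedge dQ=d\mathcal J\wedge d\psi$ with $\mathcal J=e^{2\Lambda}J$. Up to the remainder, the new Hamiltonian is $e^{2\Lambda}h_N(e^{-2\Lambda}\mathcal J,t)$, and $\mathcal J$ is the adiabatic invariant.

Let $\mathcal A_D=\mathcal A_\lambda d\lambda+\mathcal A_\kappa\cdot d\kappa$ be the form (8) of the damped oscillator. At $I=0$ it is the linear form $-d\lambda/2\omega$. At $\lambda=0$ the two oscillators have the same variables, so $\mathcal A_\kappa=0$ there by (10). We shift the origin of the angle on each curve by setting

$$g=\int_0^\lambda\big[\mathcal A_\lambda(I,l,\kappa)-\mathcal A_\lambda(0,l,\kappa)\big]dl,\qquad \hat\theta=\theta-g,\qquad \hat\Omega=\Omega+2\lambda I\,\partial_Ig . \tag{23}$$

For constant parameters $\hat\theta$ is again an exact angle variable, with frequency $\hat\Omega$. Along $I=J_*(t)$ one has the identity

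$$\Omega+\mathcal A_D\cdot\dot\mu-\frac{dg}{dt}=\hat\Omega-\frac{\dot\lambda}{2\omega}+\mathcal C\cdot\dot\kappa,\qquad \mathcal C=\mathcal A_\kappa-\partial_\kappa g . \tag{24}$$

The function $\mathcal C$ vanishes at $\lambda=0$ and at $I=0$, so $\mathcal C=\lambda I\,\partial_IG$ for some smooth $G(I,\mu)$. Since $\dot J_*=-2\lambda J_*$,

$$\mathcal C\cdot\dot\kappa=-\frac12\frac d{dt}\big[G(J_*,\mu)\cdot\dot\kappa\big]+O(\epsilon^2).$$

Its integral over a time of order $1/\epsilon$ is thus $O(\epsilon)$. The same is true of $\partial_Ih^{(2)}$. Using (22) with $N=2$ we obtain the third result.

**(C)** *For $0\le t\le\tau/\epsilon$, at any amplitude and uniformly in the damping,*

$$\hat\theta(t)-\hat\theta(0)=\int_0^t\hat\Omega(J_*,\mu)\,ds-\int_0^t\frac{\dot\lambda}{2\omega}\,ds+O(\epsilon). \tag{25}$$

As in the conservative case [18], the dynamical term must be computed with the corrected initial action $J(0)$. This equals $I(0)$ if $\dot\mu(0)=\ddot\mu(0)=0$.

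The geometric term in (25) is exactly that of (3). Its nonlinear part is proportional to the rate at which the action decays, and this is why it integrates to a small quantity. The generalized oscillator has no such decay, and its nonlinear Hannay angle (10) is in general of order one.

## 4. COMPARISON OF THE HANNAY ANGLES AT WEAK DAMPING

The nonlinear part of $\mathcal A_D$ can still be resolved on small loops. In the scaling of [7], let

$$\mu(t)=(0,\kappa_*)+\epsilon^a\,m(\epsilon^bt),\qquad 0\le t\le\epsilon^{-b},\qquad a>b>0,$$

where $m$ is smooth and vanishes with all its derivatives at $0$ and $1$. Apply (B) with $\epsilon^b$ as the small parameter and with $b(N-1)\ge2a+b$. At both ends $J=I$, $\psi=\theta$ and $g=0$.

The terms $h^{(n)}$, $n\geq2$, are at least quadratic in the derivatives, so they contribute $O(\epsilon^{2a+b})$. Also $\mathcal C=O(\epsilon^a)$ and $\Lambda=O(\epsilon^{a-b})$, so replacing $J_*$ by $I(0)$ in $\int\mathcal C\cdot d\kappa$ costs $O(\epsilon^{3a-b})$. Then (22) and (24) give

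$$\Delta\theta=\int\hat\Omega\big(I(0)e^{-2\Lambda},\mu\big)\,dt+\oint\mathcal A_D(I(0),\mu)+o(\epsilon^{2a}). \tag{26}$$

By Stokes' theorem the loop integral is of order $\epsilon^{2a}$, with a coefficient fixed by $\partial_I\mathcal F$ at $\lambda=0$. It cannot be confused with the first integral, since every term in the expansion of the latter contains a positive power of the duration $\epsilon^{-b}$.

It remains to compare the two curvatures at $\lambda=0$. Write $I_D$ for the damped action. Differentiate $(X+2\lambda)I_D=0$ and $X_{H_G}I_G=0$ with respect to $\lambda$ at $\lambda=0$, and subtract. This gives

$$\Omega\,\partial_\theta\big(\partial_\lambda I_D-\partial_\lambda I_G\big)=2ZI-2I=\frac{2E+U}{\Omega}-2I .$$

Both derivatives have zero mean, so their difference is $\Omega^{-2}\partial_\theta^{-1}U$. For any component $\kappa$ of the other parameters, both oscillators have $\partial_\kappa I=(V_\kappa-\langle V_\kappa\rangle)/\Omega$, where $V_\kappa=\partial V/\partial\kappa$. Substitution in (9) yields

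$$\mathcal F^D_{\lambda\kappa}-\mathcal F^G_{\lambda\kappa}=\partial_I\mathcal M_\kappa,\qquad \mathcal M_\kappa=\Omega^{-3}\big\langle\partial_\theta^{-1}U\;\partial_\theta^{-1}V_\kappa\big\rangle . \tag{27}$$

Now include among the parameters the scale $\ell$ in $V(\ell q)/\ell^2$. For the quartic potential this amounts to varying $\nu$. At $\ell=1$ we have $V_\ell=U$, so

$$\mathcal M_\ell=\Omega^{-3}\big\langle(\partial_\theta^{-1}U)^2\big\rangle=O(I^3).$$

If $\partial_I^2\mathcal M_\ell$ vanishes for $I\le I_1$, then so does $\mathcal M_\ell$. In that case $U$ is constant on each of these orbits, and hence zero. We have proved the last result.

**(D)** *At $\lambda=0$ the Hannay curvatures $\partial_I\mathcal F_{\lambda\kappa}$ of the damped and generalized oscillators differ by $\partial_I^2\mathcal M_\kappa$, at every amplitude. In a family which contains the scale $\ell$, they agree at a given $\kappa$ for all $I\le I_1$ if and only if $V$ is harmonic on the interval swept by these orbits.*

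For the quartic oscillator with $\nu>0$, (27) can be evaluated explicitly. The orbit of amplitude $A$ is a Jacobi cn function of modulus $k$, with $k^2=\nu A^2/2(\omega_0^2+\nu A^2)$. If $\zeta$ is the nome, the Fourier series of $\mathrm{sn}^2$ [19] gives

$$q^2-\langle q^2\rangle=\sum_{n\ge1}c_n\cos2n\theta,\qquad c_n=\frac{16\,\Omega^2}{\nu}\,\frac{n\zeta^n}{1-\zeta^{2n}} .$$

The identity $d^2(q^2)/dt^2=4E-4\omega_0^2q^2-6U$ shows that $U$ has the Fourier coefficients $\frac23(n^2\Omega^2-\omega_0^2)c_n$. Since $V_{\omega_0}=\omega_0q^2$,

$$\mathcal M_{\omega_0}=\frac{64\,\omega_0\Omega}{3\nu^2}\sum_{n\ge1}\big(n^2\Omega^2-\omega_0^2\big)\frac{\zeta^{2n}}{(1-\zeta^{2n})^2}=\frac{\nu I^3}{8\omega_0^5}+O(I^4). \tag{28}$$

At small amplitude $\mathcal A_D$ can also be found for every $|\lambda|<\omega_0$. Use $(\lambda,\omega,\nu)$ as parameters. The linear transformation (5) has

$$K^{0}\cdot d\mu=-\frac I{2\omega}\big[(1+\cos2\theta)\,d\lambda+\sin2\theta\,d\omega\big].$$

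By the symmetry $x\to-x$, we have $z=T_1(w)+O(|w|^5)$ for some quartic polynomial $u$. The condition $\bar Z=I\partial_I$ requires $\langle u\rangle=0$. By (19), $u$ solves (18) with $f=\nu(w+\bar w)^4/16\omega^2$ and with $X$ replaced by its linear part. The divisor of the second harmonic is $2i\omega-2\lambda$, so that

$$u=\frac{\nu I^2}{4\omega^2\omega_0^2}\,(\omega\sin2\theta-\lambda\cos2\theta)+\text{fourth harmonics}.$$

The term of (19) linear in $\dot\mu$ gives $\langle K\rangle=\langle K^0\rangle+\partial_I\langle u\,\partial_\theta K^0\rangle+O(I^3)$. Therefore

$$\mathcal A_D=-\frac{d\lambda}{2\omega}+\frac{3\nu I}{4\omega^3\omega_0^2}\,\big(\omega\,d\lambda+\lambda\,d\omega\big)+O(I^2). \tag{29}$$

To this order (29) and (11) coincide at $\lambda=0$, which is the agreement observed in [7]. Their exterior derivatives do not coincide, in accordance with (28). On a loop with constant $\nu$ one has $\oint\omega^{-4}d\lambda=4\oint\lambda\,\omega^{-5}d\omega$. To leading order in $\lambda$ and $I$, the nonlinear parts of the two Hannay angles are then

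$$\Delta\theta_D^{\rm nl}=\frac{15}{4}\,\nu I\oint\frac{\lambda\,d\omega}{\omega^5},\qquad \Delta\theta_G^{\rm nl}=3\,\nu I\oint\frac{\lambda\,d\omega}{\omega^5}. \tag{30}$$

Their ratio is $5/4$. The term in $\lambda\dot\omega$ responsible for the difference is of order $\epsilon^{1+a}$ in the scaling of [7], and so lies beyond the truncation made there. Round a closed loop, however, it contributes at the same order as the term which is kept. The identity of Hannay angles found in [5] is thus special to the harmonic potential.

## APPENDIX

We solve (14). The method is an approximate solution followed by integration of a flat remainder, as in [9,12]. The use of a new time which makes the undamped flow a rigid rotation is also borrowed from [12].

For $\lambda\neq0$, a solution $u=O(|x|^3)$ of the homogeneous equation satisfies $u(x)=e^{2\lambda t}u(\phi_tx)$. The right side tends to zero as $\lambda t\to+\infty$, because the eigenvalues at the origin are $-\lambda\pm i\omega$. This proves uniqueness, which extends to $\lambda=0$ by continuity. The same argument gives (15).

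It is now enough to construct, for each $k$, a solution of class $C^k$ on an arbitrary disc $E\le E_1$, locally in $\mu$. By uniqueness these solutions agree. We fix an even integer $N\geq4$, to be chosen large, and proceed in three steps.

The first step is an expansion in $x$. Suppose that $f$ begins with $\sum_{j+l=n}f_{jl}z^j\bar z^l$, where $n\ge3$. Put

$$u_n=\sum_{j\ne l}\frac{\lambda f_{jl}\,z^j\bar z^l}{i(j-l)\omega-(n-2)\lambda}-\frac{f_{n/2,n/2}}{n-2}\Big(\frac{H_G}\omega\Big)^{n/2}, \tag{A.1}$$

omitting the last term for odd $n$. The denominators never vanish. By (12), $XH_G$ is divisible by $\lambda$, and hence so is $(X+2\lambda)u_n$. Comparison of the terms of degree $n$ gives $(X+2\lambda)u_n=\lambda\big(f+O(|x|^{n+1})\big)$, with a smooth remainder. Repeating this, we reduce the problem to the case $f=O(|x|^N)$.

The second step is an expansion in $\lambda$. By (4), $\xi=q\sqrt{2V/q^2}$ is a smooth global coordinate with $d\xi/dq>0$. Put $\beta=dq/d\xi$ and $y=(\xi,p)=\sqrt{2E}\,(\cos\varphi,-\sin\varphi)$. Then

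$$\beta(X+2\lambda)=\partial_\varphi+\lambda L,\qquad L=2\beta\,(1-p\,\partial_p). \tag{A.2}$$

Let a bar denote the mean over $\varphi$. Since $\beta\,d\varphi=dt$ on the undamped orbits, $\bar\beta=\mathcal I'$ and $\overline{\beta p^2}=\mathcal I$. For a function $v(E)$ it follows that $\overline{Lv}=2(\mathcal I'v-\mathcal Iv')$.

Consider a right side $\lambda^{j+1}F$ with $F=O(|y|^N)$ and $j\ge0$. Define

$$v_0=-\frac{\mathcal I}2\int_0^E\frac{\bar F}{\mathcal I^2}\,dE,\qquad v_1=\frac1{2\pi}\int_0^{2\pi}s\,(F-Lv_0)(E,\varphi+s)\,ds . \tag{A.3}$$

The mean $\bar F$ is a smooth function of $E$ of order $E^{N/2}$ [14], so $v_0$ and $v_1$ are smooth and $O(|y|^N)$. We have $\overline{Lv_0}=\bar F$ and $\partial_\varphi v_1=F-Lv_0$. Hence

$$(\partial_\varphi+\lambda L)\big[\lambda^j(v_0+\lambda v_1)\big]=\lambda^{j+1}F+\lambda^{j+2}Lv_1 ,$$

and $Lv_1$ is again $O(|y|^N)$. After $N$ such corrections it remains to solve

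$$(\partial_\varphi+\lambda L)v=\lambda^{N+1}F,\qquad F=O(|y|^N). \tag{A.4}$$

The third step solves (A.4) exactly. For $\lambda>0$, let $y(s)$ be the flow of $\beta X$,

$$\frac{d\xi}{ds}=p,\qquad \frac{dp}{ds}=-\xi-2\lambda\beta p .$$

It maps the disc into itself, and there $\beta$ lies between two positive constants. The derivative of $|y|^2/2+\delta\lambda\xi p$ along the flow is

$$-2\lambda\beta p^2+\delta\lambda\,(p^2-\xi^2-2\lambda\beta\xi p).$$

For a small fixed $\delta>0$ this is at most a negative constant times $\lambda|y|^2$. Thus

$$|y(s)|\le Ce^{-c\lambda s}|y(0)|, \tag{A.5}$$

with $C$ and $c>0$ independent of $\lambda$.

The Jacobian matrix of the field is an antisymmetric matrix plus $O(\lambda)$, so the variational equation has a propagator bounded by $e^{C\lambda s}$. Each higher derivative of $y(s)$ with respect to $(y(0),\mu)$ solves this equation with a source which is polynomial in the lower derivatives and has bounded coefficients. By induction, all derivatives of order at most $k$ of $y(s)$ and of $\exp(2\lambda\int_0^s\beta)$ are bounded by $C(1+s)^ne^{m\lambda s}$, where $n$ and $m$ depend on $k$ but not on $N$. Set

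$$v=-\lambda^{N+1}\int_0^\infty\exp\Big(2\lambda\int_0^s\beta\Big)F(y(s))\,ds . \tag{A.6}$$

The derivatives of $F$ of order at most $k$ are $O(|y|^{N-k})$. By (A.5), those of the integrand are therefore bounded by

$$C(1+s)^{n'}e^{[m'-c(N-k)]\lambda s},$$

with $n'$ and $m'$ again independent of $N$. Choose $N>k+n'$ so large that $c(N-k)\ge m'+1$. Then $v$ is $C^k$ for $\lambda>0$, is $O(|y|^N)$, and solves (A.4). Its derivatives of order at most $k$ are $O(\lambda^{N-k-n'})$ and tend uniformly to zero with $\lambda$.

For $\lambda<0$ the same estimates hold for the integral taken to $s=-\infty$. Setting $v=0$ at $\lambda=0$ joins the two halves into a $C^k$ solution. This completes the proof.

Smoothness cannot be replaced by analyticity. Take $V=\omega_0^2q^2/2+\nu(\cos q-1+q^2/2)$. At first order in $\nu$, the coefficient of $z^{j+1}\bar z^{j-1}$ in $u$ is a nonzero multiple of $\lambda\omega^{-j}/[i\omega-(j-1)\lambda]$ for every $j\ge2$. The poles of these coefficients accumulate at $\lambda=0$, so the action is not analytic in $(x,\lambda,\nu)$ at the origin.
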